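\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{klemma}[theorem]{Key-lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ob}{\overline{O}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Alg}{Alg}
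\DeclareMathOperator*{\colim}{colim}

\title{\sc The Deligne conjecture for $n$-fold monoidal abelian categories in its exact form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be an $n$-fold monoidal abelian category over a field of any characteristic, with exact products and unit $e$. We prove that $\RHom_\A(e,e)$ has more structure than the generalized Deligne conjecture predicts. It is an $E_{n+1}$-algebra \emph{over an $E_{n+2}$-algebra} $Z$, and the map $H^i(Z)\to\Ext^i_\A(e,e)$ is bijective for $i\le n-2$ and injective for $i=n-1$. The Eckmann--Hilton maps of $\A$ are not assumed to be invertible.

We also prove that this is all the structure there is when $\End(e)$ is the ground field. A connected $E_{n+1}$-algebra has the form $\RHom_\A(e,e)$ if and only if it admits such a $Z$.
\end{abstract}

\section{\sc Introduction}

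\subsection{\sc Deligne conjecture}
The Hochschild complex of an associative algebra is an $E_2$-algebra. This is the classical Deligne conjecture, now a theorem. The Hochschild complex computes the derived endomorphisms of the unit in the monoidal category of bimodules. So one expects that $n$ compatible products on an abelian category make the derived endomorphisms of the unit an $E_{n+1}$-algebra.

The relevant notion is the $n$-fold monoidal category of \cite{BFSV}. It has products $\otimes_1,\dots,\otimes_n$ with a common unit $e$, and Eckmann--Hilton maps
\[
\eta_{ij}\colon (X\otimes_jY)\otimes_i(X'\otimes_jY')\to(X\otimes_iX')\otimes_j(Y\otimes_iY'),\qquad i<j,
\]
which need not be invertible. Shoikhet proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{Sh1}}]\label{old}
Let $\A$ be an essentially small $n$-fold monoidal abelian category over a field of characteristic $0$. Suppose that the exact and monoidal structures are weakly compatible, and that the maps $\eta_{ij}$ are homotopy equivalences on complexes of flat objects. Then $\RHom_\A(e,e)$ is a weak Leinster $(n,1)$-algebra whose underlying product is the Yoneda product.
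\end{theorem}

A weak Leinster $(n,1)$-algebra is a substitute for an $E_{n+1}$-algebra. For $n>1$, the passage from the former to the latter is left open in \cite{Sh1}.

\subsection{}
We determine exactly which structure $\RHom_\A(e,e)$ carries. By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, an $E_{n+2}$-algebra $Z$ is an associative algebra in the $\infty$-category of $E_{n+1}$-algebras. An \emph{$E_{n+1}$-algebra over $Z$} is a left $Z$-module $E$ in that $\infty$-category. The action on the unit gives a map $Z\to E$.

\begin{defn}\label{approx}
A \emph{central approximation} of an $E_{n+1}$-algebra $E$ is a structure of an $E_{n+1}$-algebra over some $E_{n+2}$-algebra $Z$, such that $H^i(Z)\to H^i(E)$ is bijective for $i\le n-2$ and injective for $i=n-1$.
\end{defn}

Our main results are the next two theorems. In both, $\kk$ is any field and $n\ge1$.

\begin{theorem}\label{main}
Let $\A$ be an essentially small $\kk$-linear abelian category, or more generally an exact category. Suppose that $\A$ is $n$-fold monoidal, with products that are $\kk$-linear and exact in each variable. Then the Yoneda product on $\RHom_\A(e,e)$ extends to an $E_{n+1}$-algebra structure, and this $E_{n+1}$-algebra has a canonical central approximation.
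\end{theorem}

The weak compatibility in Theorem \ref{old} implies our hypothesis, see Remark \ref{weak}. So Theorem \ref{main} drops the assumptions on $\kk$ and on the $\eta_{ij}$, and it gives an actual $E_{n+1}$-algebra. Its main point is the algebra $Z$, which gains one more dimension in the degrees up to $n-2$.

Call an algebra $E$ \emph{connected} if $H^{<0}(E)=0$ and $H^0(E)=\kk$.

\begin{theorem}\label{converse}
For a connected $E_{n+1}$-algebra $E$ over $\kk$, the following are equivalent:
\begin{itemize}
\item[(i)] $E\simeq\RHom_\A(e,e)$ as an $E_{n+1}$-algebra, for an essentially small $\kk$-linear $n$-fold monoidal abelian category $\A$ with exact products;
\item[(ii)] $E$ has a central approximation.
\end{itemize}
\end{theorem}

For $n\ge3$, condition (ii) is a real restriction, and it cannot be read off from the product and the bracket on cohomology (Proposition \ref{hidden}). Theorem \ref{main} needs no connectedness. Our proof of the converse does need it, and we make no claim about the converse when $H^0(E)\ne\kk$.

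\subsection{}
Kock and To\"en \cite{KT} obtained a non-linear Deligne conjecture by localizing a monoidal category, and \cite{Sh1} carried this idea over to linear categories. For $n=1$, Shoikhet completed the passage to an $E_2$-structure in \cite{Sh2}. Lowen and Van den Bergh \cite{LV} constructed a $B_\infty$-structure for $n=1$ by another method.

We also obtain the $E_{n+1}$-structure by localization. This step is short, because the maps $\eta_{ij}$ are automatically invertible on the subcategory generated by $e$. The work lies in the construction of $Z$ and in the converse. The converse is in the spirit of the Kan--Thurston theorem \cite{KaT}: we adjoin objects until every cohomology class is effaceable.

\subsection{\sc Relation to the approach of Lurie and Francis}
The algebra $Z$ comes from the centre of the derived category of $\A$. Centres and centralizers of $E_n$-algebras were studied by Lurie \cite[\S5.3]{HA} and Francis \cite{F}. They showed that an $E_n$-algebra differs from its centre by an $n$-fold shift of its tangent complex. This shift explains the range in Definition \ref{approx}, and Lemma \ref{pairs} below is their argument.

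Their theorems do not apply directly, since the derived category of $\A$ is in general not $E_n$-monoidal. What allows us to adapt the argument is a property of the posets of \cite{BFSV}, proved in Section \ref{s3}. Up to localization, deleting letters from a word behaves like deleting points from a configuration in $\RR^n$.

\subsection{\sc Organization of the paper}
Section \ref{s2} recalls the tools we use and constructs the $E_{n+1}$-structure. Section \ref{s3} is combinatorial. In Section \ref{s4} we deduce from it a formula for tensor products with free algebras. Theorem \ref{main} is proved in Section \ref{s5}, and Theorem \ref{converse} in Section \ref{s6}. Section \ref{s7} contains applications and examples.

\medskip
\noindent\emph{Notations.} Gradings are cohomological and tensor products are derived. A complex is \emph{in degrees $\ge a$} if its cohomology vanishes below $a$. In a $\kk$-linear stable $\infty$-category, $\Hom$ and $\End$ denote complexes of morphisms. We write $D(\kk)$ for the derived $\infty$-category of $\kk$, and $|I|$ for the classifying space of $I$.

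\section{\sc Lax algebras}\label{s2}

\subsection{\sc The operad of words}
A \emph{word} is an element of the free set with $n$ associative products and a common unit. Let $O(r)$ be the set of words in which each of the letters $1,\dots,r$ occurs exactly once. To \emph{delete} a letter means to substitute the unit for it. We say that $a\otimes_ib$ \emph{in} $w$ if deleting all other letters of $w$ leaves $a\otimes_ib$. Put $w\le w'$ if, whenever $a\otimes_ib$ in $w$, either $a\otimes_jb$ in $w'$ with $j\ge i$, or $b\otimes_ja$ in $w'$ with $j>i$.

\begin{theorem}[{\cite[Theorems 3.6 and 3.14]{BFSV}, see also \cite{BM}}]
The posets $O(r)$ form an operad whose algebras are the strict $n$-fold monoidal categories. The operad $\Ob(r)=|O(r)|$ is equivalent to the little $n$-cubes operad.
\end{theorem}

Both $O(0)$ and $O(1)$ are points, and $\Sigma_r$ acts freely on $O(r)$. By a $\kk$-linear $n$-fold monoidal category we mean an $O$-algebra in the $(2,1)$-category of $\kk$-linear categories. Any such algebra is equivalent to a strict one, by the general coherence theorem of \cite{P}.

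\subsection{\sc Algebras in presentable categories}
Let $\PrL$ be the symmetric monoidal $\infty$-category of presentable $\kk$-linear stable $\infty$-categories and colimit preserving linear functors. The functor $I\mapsto P(I)=\Fun(I^\op,D(\kk))$ from small $\infty$-categories to $\PrL$ is symmetric monoidal and preserves colimits. So $O$ and $\Ob$ give operads in $\PrL$. We call an $O$-algebra in $\PrL$ a \emph{lax algebra}. The $\Ob$-algebras are the $E_n$-algebras in $\PrL$.

We use the following general facts. For operads in $\infty$-categories see \cite{CH,H}, and for enveloping operads see \cite{BeM}.

\medskip
\noindent(F1) The $\infty$-category $\Alg_O$ of lax algebras has small colimits, and sifted colimits are computed in $\PrL$. The free algebra on $X$ is $F(X)=\bigoplus_r(P(O(r))\otimes X^{\otimes r})_{\Sigma_r}$. Every algebra is the realization of its bar resolution by free algebras. Hence a functor on $\Alg_O$ preserves all colimits if it preserves sifted colimits and finite coproducts of free algebras. The diagonal of $O$ makes $\Alg_O$ symmetric monoidal under the tensor product of $\PrL$, and the unit is initial. The same statements hold for $\Ob$.

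\medskip
\noindent(F2) A right $O$-module $R$ in small $\infty$-categories and a lax algebra $A$ have a relative composition product $R\circ_OA\in\PrL$, defined by the bar construction. It preserves colimits in $R$, and it takes the convolution product of right modules to the tensor product. Put
\[
O[r](s)=O(r+s),\qquad O_A(r)=O[r]\circ_OA,\qquad U_A=O_A(1).
\]
Then $O_A(0)=A$, and lax algebras under $A$ are algebras over the enveloping operad $O_A$. The free lax algebra under $A$ on a left $U_A$-module $N$ is
\begin{equation}\label{free}
F_A(N)=\bigoplus_r\bigl(O_A(r)\otimes_{U_A^{\otimes r}}N^{\otimes r}\bigr)_{\Sigma_r}.
\end{equation}

\noindent(F3) The functor $B\mapsto\Mod_B$ from $E_{n+1}$-algebras over $\kk$ to $\Ob$-algebras is symmetric monoidal and fully faithful. It is left adjoint to $A\mapsto\End_A(e)$. On associative algebras, $B\mapsto\Mod_B\in\PrL$ is symmetric monoidal and preserves sifted colimits \cite[\S4.8.5]{HA}.

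\medskip
\noindent(F4) For a small $\kk$-linear category $\B$, let $\Mod(\B)\in\PrL$ be the $\infty$-category of linear presheaves with values in $D(\kk)$. This construction is symmetric monoidal \cite{RZ}. Morphisms $\Mod(\B)\to C$ correspond to enriched functors $\B\to\tau^{\le0}C$, where the lax monoidal functor $\tau^{\le0}$ is applied to the complexes of morphisms.

\medskip
By (F4), $\Mod(\B)$ is a lax algebra whenever $\B$ is $n$-fold monoidal. In the other direction, let $\B$ be a small full subcategory of a lax algebra $C$. Suppose that $\B$ contains $e$, is closed under the products, and has all its $\Hom$ complexes in degrees $\ge0$. Then $\B$, with morphisms $H^0\Hom$, is an $n$-fold monoidal category, and $\Mod(\B)\to C$ is a morphism of lax algebras.

\begin{lemma}\label{formal}
\begin{itemize}
\item[(i)] A presentable localizing subcategory of a lax algebra is a subalgebra if it contains $e$ and is closed under the products.
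\item[(ii)] If a presentable localizing subcategory is a two-sided ideal for all the products, the quotient by it is a lax algebra. The morphisms out of the quotient are the morphisms that kill the ideal.
\item[(iii)] The $\Ob$-algebras form the full subcategory of $\Alg_O$ in which all arrows of all $O(r)$ act invertibly.
\end{itemize}
\end{lemma}
\begin{proof}
Localizations in $\PrL$ are stable under tensor products. The maps out of a localization form a union of components of the space of maps out of its source. The same holds for maps into a full subcategory. So the structure maps and their coherences restrict or descend uniquely, as soon as they do so on objects. For (iii), apply this to the localizations $P(O(r))\to P(\Ob(r))$.
\end{proof}

\subsection{\sc The $E_{n+1}$-structure}
\begin{prop}\label{unit}
Let $D$ be a lax algebra whose unit is compact. Then $E=\End_D(e)$ is an $E_{n+1}$-algebra, and $\Mod_E$ is a subalgebra of $D$. Morphisms of lax algebras $\Mod_B\to D$ correspond to maps of $E_{n+1}$-algebras $B\to E$.
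\end{prop}
\begin{proof}
The localizing subcategory generated by $e$ is $\Mod_E$, and it is a subalgebra. Since $O(0)$ is a point, an arrow of $O(r)$ acts invertibly at $(e,\dots,e)$. It therefore acts invertibly on all of $\Mod_E$. Any morphism $\Mod_B\to D$ lands in $\Mod_E$. Now apply Lemma \ref{formal}(iii) and (F3).
\end{proof}

Let $\A$ be as in Theorem \ref{main}. Regard its short exact sequences as three-term complexes, and let $D_\A$ be the quotient of $\Mod(\A)$ by the localizing subcategory they generate. This subcategory is an ideal, because the products are exact. So $D_\A$ is a lax algebra. It is the ind-completion of $D^b(\A)$. Thus Proposition \ref{unit} makes $\RHom_\A(e,e)$ an $E_{n+1}$-algebra, and the underlying product is composition.

\begin{remark}\label{weak}
Weak compatibility \cite[Definition 7.1]{Sh1} asks that the complexes of flat objects form a quasi-equivalent dg subcategory of all bounded above complexes. Then every object is homotopy equivalent to such a complex, so it is flat itself, and the products are exact.

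Our hypothesis also covers flat \emph{resolutions}, as in the case of bimodules. Suppose that $\A_0\subset\A$ is closed under extensions and kernels of epimorphisms, and that every object of $\A$ is a quotient of an object of $\A_0$. Then $D^b(\A_0)\to D^b(\A)$ is fully faithful \cite[\S12]{K}. If $\A_0$ is an $n$-fold monoidal subcategory on which the products are exact, apply Theorem \ref{main} to $\A_0$.
\end{remark}

\section{\sc Deleting letters from words}\label{s3}
Let $\pi\colon O(r+s)\to O(r)$ delete the last $s$ letters.

\begin{klemma}\label{key}
Let $x\in O(r+s)$ and $w'\ge\pi(x)$. Then the poset
\[
U=\{z\in O(r+s):\ \pi(z)=w',\ z\ge x\}
\]
is contractible. The same holds with all the inequalities reversed.
\end{klemma}

\begin{proof}
Renumbering the products by $i\mapsto n+1-i$ reverses the order, so it is enough to prove the first claim. We use Quillen's Theorem A \cite{Q} throughout.

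\emph{Reduction to $s=1$.} Suppose that two maps of posets $\phi$ and $\psi$ have the stated property, and that $\pi=\psi\phi$. Then $\phi$ maps $U$ to the contractible poset $\{y:\psi(y)=w',\ y\ge\phi(x)\}$. Fix $y$ in this poset. The poset $U_{\le y}=\{z\in U:\phi(z)\le y\}$ contains the contractible subposet $U_y=\{z\in U:\phi(z)=y\}$. For each $z\in U_{\le y}$, the elements of $U_y$ above $z$ form a contractible poset. Hence $U_{\le y}$ is contractible, and so is $U$.

\emph{Notation for $s=1$.} Call the extra letter $c$. For a word $z$ containing $c$, put $z(a)=+j$ if $a\otimes_jc$ in $z$, and $z(a)=-j$ if $c\otimes_ja$ in $z$. Order the symbols $\pm1,\dots,\pm n$ by declaring $\alpha\preceq\beta$ if $\alpha=\beta$ or $|\alpha|<|\beta|$. Then $U$ consists of the insertions $z$ of $c$ into $w'$ such that $z(a)\succeq x(a)$ for all $a$. We shall use the following evident fact:
\begin{equation}\label{three}
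\text{among any three letters of a word, one has the same relation to the other two.}
\end{equation}

We argue by induction on $r$. For $r\le1$, the poset $U$ has a least element. Otherwise write $w'=u\otimes_iv$ with $u$ and $v$ non-empty. Put $g=u\otimes_ic\otimes_iv$, so that $g=+i$ on $u$ and $g=-i$ on $v$.

Decompose $w'$ into its $\otimes_i$-indecomposable factors. An insertion of $c$ into $w'$ is an insertion into $u$, an insertion into $v$, or a \emph{bridge}. A bridge is given by an interval of consecutive factors which meets both $u$ and $v$. It replaces their product $t$ by $t\otimes_jc$ or by $c\otimes_jt$, with $j\ne i$. So a bridge has a constant value $\pm j$ on $t$, and it agrees with $g$ outside $t$.

Consider the upward closed subsets
\[
V_u=\{z\in U:z\succeq g\text{ on }v\},\qquad V_v=\{z\in U:z\succeq g\text{ on }u\}.
\]
Call a letter $a$ \emph{bad} if $x(a)\not\preceq g(a)$. If $v$ has no bad letter, then $V_u$ is contractible. Indeed, let $z|_u$ be the word obtained by deleting the letters of $v$. The map $z\mapsto z|_u\otimes_iv$ is a monotone retraction of $V_u$ which lies below the identity. Its image is the poset $U$ for the pair $(x|_u,u)$, and this is contractible by induction. In the same way, $V_v$ is contractible if $u$ has no bad letter.

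\emph{Case 1: there are no bad letters.} The poset $V_u\cap V_v$ has the least element $g$, so $V=V_u\cup V_v$ is contractible. An element $y\in U\setminus V$ is a bridge with $j<i$, so $y\le g$. Then $\{z\in V:z\ge y\}$ is the poset $V$ formed with $y$ in place of $x$. The word $y$ has no bad letters, so this poset is contractible. Hence $U\simeq V$.

\emph{Case 2: exactly one of $u,v$ has bad letters.} Say that $a\in u$ is bad. Let $z\in U$ and $b\in v$. Then $z(a)=-i$ or $|z(a)|>i$. Since $a\otimes_ib$ in $z$, \eqref{three} gives $z(b)=z(a)$ or $z(b)=-i$. In both cases $z(b)\succeq-i$. Thus $U=V_u$, which is contractible.

\emph{Case 3: there are bad letters $a\in u$ and $b\in v$.} In $x$, either $a\otimes_ib$, or $a$ and $b$ are related by a product of index less than $i$. As both are bad, neither can be the letter singled out by \eqref{three} among $a,b,c$. So $x(a)=x(b)$. Therefore all bad letters have the same value $\alpha$, and $|\alpha|>i$.

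Every $z\in U$ is then a bridge of value $\succeq\alpha$ whose interval contains all the bad letters. The bridge of value $\alpha$ on the shortest such interval is the least element of $U$.
\end{proof}

Call an arrow of $O(r+s)$ \emph{vertical} if $\pi$ sends it to an identity.

\begin{coroll}\label{loc}
The localization of $O(r+s)$ at the vertical arrows is $O(r)\times_{\Ob(r)}\Ob(r+s)$.
\end{coroll}
\begin{proof}
The localization is presented by the Rezk nerve \cite[Theorem 3.8]{MG}. This is the simplicial space whose $m$-th term is the sum, over the chains $w_0\le\dots\le w_m$ in $O(r)$, of the classifying spaces of the posets of lifts $z_0\le\dots\le z_m$.

Forgetting $z_m$ is a fibred functor, and its fibres are contractible by Key-lemma \ref{key}. Hence evaluation at $z_0$ is a homotopy equivalence from the poset of lifts to $\pi^{-1}(w_0)$. Dually, so is evaluation at $z_m$, with target $\pi^{-1}(w_m)$. Thus the Rezk nerve presents a left and right fibration over $O(r)$. Such a fibration is pulled back from the induced map of classifying spaces.
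\end{proof}

\section{\sc Tensor products with free lax algebras}\label{s4}
In this section $B$ is an $E_{n+1}$-algebra and $A=\Mod_B$.

Let $R$ be a right $O$-module. Substituting units gives functors $R(s)\to R(0)$. Call an arrow of $R(s)$ vertical if its image in $R(0)$ is invertible. Inverting the vertical arrows gives a right $\Ob$-module $R^\flat$.

\begin{lemma}\label{flat}
$R\circ_OA\simeq R^\flat\circ_OA\simeq R^\flat\circ_{\Ob}A$.
\end{lemma}
\begin{proof}
The first map is a colimit of localizations, so it is a localization. Its kernel is generated by the images of the objects $\mathrm{Cone}(\alpha)\otimes a_1\otimes\dots\otimes a_s$ with $\alpha$ vertical. Since $e$ generates $A$, we may take all $a_j=e$. The image of such an object is then the image of the cone of an invertible arrow of $R(0)$, so it is zero. The second equivalence holds because $\Ob\circ_OA\simeq A$, by Lemma \ref{formal}(iii).
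\end{proof}

In particular, $U_A$ is the usual enveloping algebra of the $E_n$-algebra $A$.

We recall the geometry of the modules $\Ob[r]$. A point $w\in\Ob(r)$ is a configuration in $\RR^n$. The fibre of $\Ob[r]\to\Ob(r)$ over $w$ is the right module of framed embeddings of discs into $\RR^n\setminus w$. Its composition product with $A$ is the factorization homology $\int_{\RR^n\setminus w}A$. The algebra $U_A=\int_{\RR^n\setminus0}A$ acts on it at each puncture.

Factorization homology satisfies \emph{excision} \cite[Lemma 3.18]{AF}. For a collar gluing $N=N_+\cup_{N_0\times\RR}N_-$,
\[
\int_NA\simeq\int_{N_+}A\ \otimes_{\int_{N_0\times\RR}A}\ \int_{N_-}A .
\]
The same formula holds for the right modules of embeddings themselves, this being the case of universal coefficients.

\begin{prop}\label{exc}
For every $X\in\PrL$, the natural morphism $F_A(A\otimes X)\to A\otimes F(X)$ is an equivalence.
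\end{prop}
\begin{proof}
The morphism comes from the inclusion of $A\otimes X$ as the $U_A$-submodule of weight one in $X$. By \eqref{free}, we must show that
\[
O_A(r)\otimes_{U_A^{\otimes r}}A^{\otimes r}\to P(O(r))\otimes A
\]
is an equivalence. This map is obtained by applying $-\circ_OA$ to the augmented simplicial right module
\[
R_q=O[r]\otimes(O[1]^{\otimes r})^{\otimes q}\otimes O[0]^{\otimes r},\qquad R_{-1}=O(r)\times O[0].
\]
The two components of the augmentation are deletion and substitution. We have $R_q(0)=O(r)$ for all $q\ge-1$. Localization commutes with sums and finite products, so Corollary \ref{loc} gives
\[
R_q^\flat\simeq O(r)\times_{\Ob(r)}|R_q| .
\]

The fibre of $|R_\bullet|\to|R_{-1}|$ over $w\in\Ob(r)$ is the bar construction for gluing $r$ discs into $\RR^n\setminus w$. By excision, it is a colimit diagram. Pullback along $O(r)\to\Ob(r)$ preserves colimits, since $\Ob(r)$ is an $\infty$-groupoid. Hence $R_\bullet^\flat\to R_{-1}^\flat$ is a colimit diagram. Lemma \ref{flat} completes the proof.
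\end{proof}

\begin{coroll}\label{colim}
The functor $C\mapsto A\otimes C$, from lax algebras to lax algebras under $A$, preserves colimits.
\end{coroll}
\begin{proof}
It preserves sifted colimits. By Proposition \ref{exc}, its composite with $F$ preserves coproducts. Apply (F1).
\end{proof}

\section{\sc Deligne conjecture for $n$-fold monoidal categories: the centre}\label{s5}

\subsection{\sc Centralizers}
Let $D$ be a lax algebra with compact unit, and put $E=\End_D(e)$. For a morphism of lax algebras $f\colon C\to D$ and an $E_{n+1}$-algebra $B$, let
\[
\mathcal Z_f(B)=\{\text{morphisms of lax algebras }\Mod_B\otimes C\to D\text{ under }C\}.
\]
Restriction to $\Mod_B$ gives a map of spaces $\mathcal Z_f(B)\to\Map(B,E)$.

We first compute $\mathcal Z_f$ for a free algebra $C$. Let $\mathcal T$ be the $\infty$-category of triples $(A,N,\nu)$, where $A$ is an $\Ob$-algebra, $N$ is a module over its enveloping algebra, and $\nu$ is an object of $N$. The action of $\Ob(2)\simeq S^{n-1}$ on $\nu$ gives a functor $A\to N^{S^{n-1}}$. The next lemma follows \cite{F} and \cite[\S5.3.3]{HA}.

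\begin{lemma}\label{pairs}
If $A$ is the free $\Ob$-algebra on $Y\in\PrL$, then
\[
\Map_{\mathcal T}\bigl((A,A,e),(A',N,\nu)\bigr)\simeq\Map_{\PrL}\bigl(Y,\ A'\times_{N^{S^{n-1}}}N\bigr).
\]
The functor $A\mapsto(A,A,e)$ from $\Ob$-algebras to $\mathcal T$ preserves colimits.
\end{lemma}
\begin{proof}
Consider the space of configurations of $s$ points in $\RR^n$. The configurations that contain the origin form a closed submanifold of codimension $n$ with trivial normal bundle. This submanifold consists of $s$ copies of the configuration space of $s-1$ points in $\RR^n\setminus0$. Write the whole space as the union of its complement and a tubular neighbourhood.

Tensor this decomposition with $Y^{\otimes s}$ over $\Sigma_s$, and sum over $s$. If $U$ is the enveloping algebra of $A$, we obtain that $A$ is the pushout of left $U$-modules
\[
U\longleftarrow U\otimes P(S^{n-1})\otimes Y\longrightarrow U\otimes Y .
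\]
This gives the formula. The formula shows that our functor preserves coproducts of free algebras. It also preserves sifted colimits, which in $\mathcal T$ are computed on underlying objects. Apply (F1).
\end{proof}

\begin{prop}\label{centralizer}
Let $f\colon F(X)\to D$ be the morphism given by a functor $\phi\colon X\to D$. Then $\mathcal Z_f$ is represented by an $E_{n+1}$-algebra $Z_f$, and the fibre of $Z_f\to E$ is $\End(\phi)[-n]$.
\end{prop}
\begin{proof}
Let $N\in\PrL$ be the $\infty$-category of colimit preserving linear functors $X\to D$. It is a module over $U_{\Mod_E}$. Propositions \ref{unit} and \ref{exc} give
\[
\mathcal Z_f(B)\simeq\Map_{\mathcal T}\bigl((\Mod_B,\Mod_B,e),(\Mod_E,N,\phi)\bigr).
\]
By (F3) and Lemma \ref{pairs}, $\mathcal Z_f$ takes colimits to limits.

Let $B$ be free on a complex $W$, and let $Y$ be the category of modules over the tensor algebra of $W$. By (F3), $\Mod_B$ is obtained from the free $\Ob$-algebra on $Y$ by the pushout which identifies the generator of $Y$ with the unit. So Lemma \ref{pairs} identifies $\mathcal Z_f(B)$ with the space of functors
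\[
Y\to\Mod_E\times_{N^{S^{n-1}}}N
\]
that send the generator to $(e,\phi)$. This space is
\[
\Map\bigl(W,\ E\times_{\End(\phi)^{S^{n-1}}}\End(\phi)\bigr).
\]

In particular, $\mathcal Z_f$ takes small values. Since the $\infty$-category of $E_{n+1}$-algebras is presentable, $\mathcal Z_f$ is representable. The complex underlying $Z_f$ is the fibre product above. Finally, the fibre of $\End(\phi)\to\End(\phi)^{S^{n-1}}$ is $\End(\phi)[-n]$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{main}}
Take $D=D_\A$, so that $E=\RHom_\A(e,e)$. Let $f\colon\Mod(\A)\to D$ be the quotient functor. The kernel of $\Mod_B\otimes\Mod(\A)\to\Mod_B\otimes D$ is generated by the image of the kernel of $f$. Hence $\mathcal Z_{\id_D}\simeq\mathcal Z_f$, by Lemma \ref{formal}(ii).

Consider the bar resolution of $\Mod(\A)$. Its terms are $F(\Mod(\A_q))$, where
\[
\A_0=\A,\qquad\A_{q+1}=\coprod_r\bigl(\kk[O(r)]\otimes\A_q^{\otimes r}\bigr)/\Sigma_r .
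\]
These are ordinary $\kk$-linear categories, because $\kk$ is a field and $\Sigma_r$ acts freely on objects. The resulting functors $\phi_q\colon\A_q\to D$ take values in $\A$.

The complex $\End(\phi_q)$ is the totalization of a cosimplicial complex with terms
\[
\prod_{x_0,\dots,x_m}\Hom_\kk\bigl(\A_q(x_0,x_1)\otimes\dots\otimes\A_q(x_{m-1},x_m),\ \RHom_\A(\phi_qx_0,\phi_qx_m)\bigr).
\]
There are no negative $\Ext$ groups in $\A$, so $\End(\phi_q)$ is in degrees $\ge0$.

The functor $\Mod_B\otimes-$ preserves realizations. So $\mathcal Z_f$ is the totalization of the functors of Proposition \ref{centralizer} for the $\phi_q$. It is therefore represented by an $E_{n+1}$-algebra $Z$, and the fibre of $Z\to E$ is a totalization of the complexes $\End(\phi_q)[-n]$. This fibre is in degrees $\ge n$. Hence $H^i(Z)\to H^i(E)$ is bijective for $i\le n-2$ and injective for $i=n-1$.

It remains to construct the action. The monoidal $\infty$-category of $E_{n+1}$-algebras acts on lax algebras under $D$ by $(B,C)\mapsto\Mod_B\otimes C$. By its definition, $Z$ is an endomorphism object of $D$ for this action. An endomorphism object is an associative algebra, and it acts on the given object \cite[Corollary 4.7.1.40]{HA}. Thus $Z$ is an $E_{n+2}$-algebra, and $D$ is a left $\Mod_Z$-module in lax algebras. The action preserves the subalgebra $\Mod_E$. By (F3), $E$ is an $E_{n+1}$-algebra over $Z$. \qed

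\section{\sc The converse}\label{s6}
Theorem \ref{main} gives (i)$\Rightarrow$(ii) in Theorem \ref{converse}. We now prove (ii)$\Rightarrow$(i). Fix a connected $E_{n+1}$-algebra $E$ with a central approximation $Z$. Then $Z$ is connected, and the cofibre of $Z\to E$ is in degrees $\ge n-1$.

\subsection{\sc A bound on degrees}
\begin{lemma}\label{bar}
Let $B$ be a connected algebra. Let $M$ and $N$ be complexes in degrees $\ge a$ and $\ge b$. Consider a simplicial object with terms $M\otimes B^{\otimes q}\otimes N$ whose degeneracies insert the unit. Then its realization is in degrees $\ge a+b$. In particular this holds for $M\otimes_BN$, when $M$ and $N$ are modules.
\end{lemma}
\begin{proof}
The skeletal filtration has quotients $M\otimes((B/\kk)[1])^{\otimes q}\otimes N$, and $(B/\kk)[1]$ is in degrees $\ge0$.
\end{proof}

Let $N$ be a framed $n$-manifold, split by a hypersurface $N_0$ into parts $N_+$ and $N_-$. We place $E$ on $N_+$ and $Z$ on $N_-$:
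\[
H(N)=\int_{N_+}E\ \otimes_{\int_{N_0\times\RR}Z}\ \int_{N_-}Z .
\]
This is an associative algebra, since $E$ and $Z$ are $E_n$-algebras in associative algebras. Each term of the defining bar construction satisfies excision for cuts transversal to $N_0$. Hence so does $H$. The map $Z\to E$ gives a natural map $H(N)\to\int_NE$.

For a configuration $w$ in $\RR^n$, let $H_w$ be the algebra $H(\RR^n)$, where $N_-$ is a union of small discs around the points of $w$. If a hyperplane separates $w$ into $u$ and $v$, excision gives
\begin{equation}\label{glue}
H_w\simeq H_u\otimes_EH_v .
\end{equation}

\begin{lemma}\label{onepoint}
If $w$ is a single point, then $H_w$ is in degrees $\ge0$.
\end{lemma}
\begin{proof}
For $0\le j\le n$, let $H_j$ be the algebra $H(\RR^n)$ with $N_+=\{x_1^2+\dots+x_j^2>1\}$. Then $H_0=Z$ and $H_n=H_w$.

Cut the splitting that defines $H_{j+1}$ along the hyperplane $x_{j+1}=0$. The collar of the cut is the splitting that defines $H_j$. Each half is a copy of $\RR^n$ split by a hyperplane, and has the value $E\otimes_ZZ=E$. So
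\[
H_{j+1}\simeq E\otimes_{H_j}E .
\]
By naturality, the inclusion of the collar into a half induces the natural map $H_j\to E$. Let $K_j$ be its cofibre, a left $H_j$-module. Again by naturality, the inclusion of a half, $E\to H_{j+1}$, is a section of $H_{j+1}\to E$. Therefore, as complexes,
\[
H_{j+1}\simeq E\oplus(E\otimes_{H_j}K_j),\qquad K_{j+1}\simeq(E\otimes_{H_j}K_j)[1].
\]

We claim that for $j\le n-1$ the algebra $H_j$ is connected and $K_j$ is in degrees $\ge n-1-j$. For $j=0$, this is the hypothesis on $Z$. If the claim holds for $j$, then $E\otimes_{H_j}K_j$ is in degrees $\ge n-1-j$, by Lemma \ref{bar}. For $j\le n-2$ this gives the claim for $j+1$. For $j=n-1$ it gives the lemma.
\end{proof}

\subsection{\sc Free algebras over $Z$}
Let $\mathcal L$ be the $\infty$-category of left $\Mod_Z$-modules in lax algebras, under the module $\Mod_E$. By Corollary \ref{colim}, the monad $\Mod_Z\otimes-$ preserves pushouts and filtered colimits. So such colimits in $\mathcal L$ are computed in lax algebras \cite[Corollary 4.2.3.5]{HA}.

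For a set $S$, let $\Phi(S)\in\mathcal L$ be free on objects $Q_s^\circ$, $s\in S$. Each word $w$ in the letters of $S$, with repetitions allowed, defines an object of $\Phi(S)$. The empty word defines $e$. Let $\Phi(S)^{\ge0}$ consist of the objects $Y$ such that $\Hom(w,Y)$ is in degrees $\ge0$ for all words $w$.

\begin{prop}\label{Phi}
\begin{itemize}
\item[(i)] The words are compact generators of $\Phi(S)$. If $S'\subset S$, then $\Phi(S')$ is a direct summand of $\Phi(S)$, and the words with a letter outside $S'$ lie in the complementary summand. Also $\Phi(\emptyset)=\Mod_E$.
\item[(ii)] The subcategory $\Phi(S)^{\ge0}$ contains $e$ and all the $Q_s^\circ$, and it is closed under all the products.
\end{itemize}
\end{prop}
\begin{proof}
Write $U_Z$ for $U_{\Mod_Z}$. By definition, $\Phi(S)$ is the pushout of $\Mod_E$ and $\Mod_Z\otimes F(P(S))$ under $\Mod_Z$. So Proposition \ref{exc} and \eqref{free} give
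\begin{equation}\label{Phieq}
\Phi(S)=\bigoplus_r\bigl(G(r)\otimes P(S)^{\otimes r}\bigr)_{\Sigma_r},\qquad
G(r)=O_{\Mod_E}(r)\otimes_{U_Z^{\otimes r}}\Mod_Z^{\otimes r}.
\end{equation}

We describe $G(r)$. Let $I_x$ be the homotopy fibre of $O(r)\to\Ob(r)$ over $x$. For a local system $C\colon\Ob(r)\to\PrL$, put
\[
\Gamma(C)=\colim_{x\in\Ob(r)}P(I_x)\otimes C_x .
\]
The functor $\Gamma$ preserves colimits and commutes with tensoring by objects of $\PrL$. In $\PrL$, colimits over spaces agree with limits, and $O(r)=\colim_xI_x$. Hence $\Gamma(C)=\lim_x\Fun(I_x^\op,C_x)$ is the $\infty$-category of all sections of $C$ over $O(r)^\op$.

By Lemma \ref{flat} and Corollary \ref{loc}, $O_{\Mod_E}(r)$ is $\Gamma$ of the local system $x\mapsto\int_{\RR^n\setminus x}\Mod_E$. This identification respects the actions at the punctures and the products $\otimes_i$, since they are induced by maps of the right modules $O[r]$. Using (F3), we obtain
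\[
G(r)\simeq\Gamma(x\mapsto\Mod_{H_x}).
\]

Thus an object of $\Phi(S)$ is a presheaf on the free $n$-fold monoidal category on $S$, twisted by this local system. Its value $Y(w)=\Hom(w,Y)$ at a word $w$ is an $H_w$-module. Evaluation at words preserves colimits and detects zero objects. Together with \eqref{Phieq}, this proves (i).

The only non-zero value of $e$ is $E$. The only non-zero value of $Q_s^\circ$ is the algebra of Lemma \ref{onepoint}. So these objects lie in $\Phi(S)^{\ge0}$.

The product $\otimes_i\colon G(r)\otimes G(r')\to G(r+r')$ is computed in two steps. First we extend scalars along $H_u\otimes H_v\to H_{u\otimes_iv}$. Then we take the left Kan extension of presheaves along $\otimes_i\colon O(r)\times O(r')\to O(r+r')$. For $w\in O(r+r')$, the poset $\{(u,v):w\le u\otimes_iv\}$ is either empty or has a least element, namely the pair of restrictions of $w$. It follows that $(Y\otimes_iY')(w)$ is a finite direct sum of complexes of the form
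\[
\bigl(Y(u)\otimes Y'(v)\bigr)\otimes_{H_u\otimes H_v}H_{u\otimes_iv}.
\]
By \eqref{glue}, such a complex is the realization of a simplicial object with terms $Y(u)\otimes E^{\otimes q}\otimes Y'(v)$, whose degeneracies insert the unit. Lemma \ref{bar} now gives (ii).
\end{proof}

\subsection{\sc Adjoining arrows}
Let $A\in\mathcal L$, and let $T=(T_s)$ be a family of objects of $A$. Let $A\langle Q\rangle\in\mathcal L$ be obtained from $A$ by freely adjoining objects $Q_s$. Let $A\langle T\to Q\rangle\in\mathcal L$ be obtained by freely adjoining objects $Q_s$ together with arrows $a_s\colon T_s\to Q_s$. Both are pushouts of $A$ along maps of free algebras.

Each of these two algebras is generated by $A$ and the $Q_s$ under products, shifts and colimits. Indeed, its identity morphism factors through the subalgebra that they generate.

\begin{lemma}\label{adj}
The morphism $\iota\colon A\langle Q\rangle\to A\langle T\to Q\rangle$ has a right adjoint $R$ which is itself a morphism in $\mathcal L$ under $A$. It sends $a_s$ to the inclusion $T_s\to Q_s\oplus T_s$.
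\end{lemma}
\begin{proof}
Define $R$ by this rule. For $C\in\mathcal L$, the arrow category $C^{[1]}=C\otimes\Fun([1],D(\kk))$ is again in $\mathcal L$, with the pointwise products. Applying the universal properties to maps into arrow categories, we obtain natural transformations
\[
u\colon\id\to R\iota,\qquad\varepsilon\colon\iota R\to\id
\]
compatible with the products. Both are the identity on $A$. At $Q_s$, the first is the inclusion $Q_s\to Q_s\oplus T_s$, and the second is $(1,a_s)\colon Q_s\oplus T_s\to Q_s$.

The composite $\varepsilon\iota\circ\iota u$ is the identity at $Q_s$. The composite $R\varepsilon\circ uR$ at $Q_s$ is
\[
Q_s\oplus T_s\to(Q_s\oplus T_s)\oplus T_s\to Q_s\oplus T_s,\qquad(q,t)\mapsto((q,0),t)\mapsto(q,t),
\]
which is also the identity. The objects at which either composite is invertible are closed under products, shifts and colimits. So both composites are invertible everywhere.

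The transformations $u$ and $\varepsilon$ give maps in both directions between $\Hom(\iota Y,Y')$ and $\Hom(Y,RY')$. We have just shown that both composites of these maps are equivalences. Hence $R$ is right adjoint to $\iota$.
\end{proof}

\subsection{\sc Proof of Theorem \ref{converse}}
We shall construct a sequence in $\mathcal L$,
\[
\Mod_E=C_0\to C_1\to\cdots,\qquad C_m=C_{m-1}\langle T\to Q\rangle ,
\]
where the family adjoined at step $m$ is indexed by a set $S_m$. Put $S_{\le m}=S_1\sqcup\dots\sqcup S_m$. We begin with properties that hold for any choice of the families.

\medskip
\emph{Step 1: $t$-structures.} Let $\iota_m\colon\Phi(S_{\le m})\to C_m$ send $Q_s^\circ$ to $Q_s$. It is a composite of $m$ morphisms as in Lemma \ref{adj}: adjoin the arrows indexed by $S_1$, then those indexed by $S_2$, and so on. Hence its right adjoint $R_m$ is a morphism in $\mathcal L$. On $C_{m-1}$, the functor $R_m$ agrees with $R_{m-1}$. It sends $a_s$ to the inclusion
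\begin{equation}\label{Ra}
R_mT_s\to Q_s^\circ\oplus R_mT_s .
\end{equation}

The words in the $Q_s$ generate $C_m$, and they are compact because $R_m$ preserves colimits. The formula $\Hom(\iota_mw,Y)=\Hom(w,R_mY)$ and Proposition \ref{Phi}(i) show that $C_{m-1}\to C_m$ is fully faithful.

Let $C_m^{\le0}$ be the closure of the words under colimits and extensions. It defines a $t$-structure \cite[Proposition 1.4.4.11]{HA}, with
\[
C_m^{\ge0}=R_m^{-1}\bigl(\Phi(S_{\le m})^{\ge0}\bigr).
\]
The subcategory $C_m^{\le0}$ is closed under the products by its definition. The subcategory $C_m^{\ge0}$ is closed under them by Proposition \ref{Phi}(ii), since $R_m$ preserves products. Both contain $e$. So the heart of $C_m$ contains $e$ and is closed under the products, and the products are exact on it. By Proposition \ref{Phi}(i), the functors $C_{m-1}\to C_m$ are $t$-exact.

\medskip
\emph{Step 2: effacing classes.} Along with $C_m$ we choose an essentially small full subcategory $\B_m$ of its heart. It will contain $e$ and be closed under kernels, cokernels, extensions and the products. Let $\B_0$ be the smallest such subcategory.

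Suppose that $C_{m-1}$ and $\B_{m-1}$ are given. Let $S_m$ be a set of representatives of all the morphisms
\[
x_s\colon M_s\to N_s[p_s],\qquad M_s,N_s\in\B_{m-1},\quad p_s\ge2 .
\]
Define $T_s$ by the fibre sequence
\[
N_s[p_s-2]\to T_s\to M_s[-1]\xrightarrow{\ x_s[-1]\ }N_s[p_s-1].
\]
This defines $C_m$. Let $L_s\in C_m$ be the cone of the composite $N_s[p_s-2]\to T_s\to Q_s$.

The object $L_s$ is an extension of $N_s[p_s-1]$ by $Q_s$, so it lies in $C_m^{\le0}$. By \eqref{Ra},
\[
R_mL_s\simeq Q_s^\circ\oplus R_mM_s[-1],
\]
so it also lies in $C_m^{\ge0}$. Thus $L_s$ is in the heart. Let $\B_m$ be the smallest subcategory of the required kind that contains $\B_{m-1}$ and all the $L_s$.

The arrow $a_s$ induces a map of cones, and hence a factorization of $x_s$ as
\[
M_s\to L_s[1]\to N_s[p_s].
\]
The first arrow classifies an extension $0\to L_s\to M_s'\to M_s\to0$ in $\B_m$. The class $x_s$ vanishes on $M_s'$.

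\medskip
\emph{Step 3: the abelian category.} Let $C=\colim C_m$. The transition functors are fully faithful and preserve compact objects, so each $C_m\to C$ is fully faithful. In particular, $\End_C(e)\simeq E$ as an $E_{n+1}$-algebra.

The union $\A=\bigcup_m\B_m\subset C$ is an essentially small abelian category. By (F4), it is $n$-fold monoidal and there is a morphism of lax algebras $\Mod(\A)\to C$. The products of $\A$ are exact by Step 1. Short exact sequences of $\A$ are fibre sequences in $C$, so this morphism factors through $D_\A$. We obtain a map of $E_{n+1}$-algebras
\[
\RHom_\A(e,e)\to\End_C(e)\simeq E .
\]

To see that it is an equivalence, fix $N\in\A$ and consider the morphism of $\delta$-functors
\[
\Ext^p_\A(-,N)\to H^p\Hom_C(-,N).
\]
It is an isomorphism for $p\le0$. On the left, each class of positive degree is killed by an epimorphism of $\A$. The same is true on the right. For $p=1$ this holds because $\A$ is closed under extensions in $C$, and for $p\ge2$ it is Step 2. Thus both $\delta$-functors are effaceable, and the morphism is an isomorphism in all degrees. \qed

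\section{\sc An application: realizable and non-realizable algebras}\label{s7}
Call a connected $E_{n+1}$-algebra \emph{realizable} if it satisfies Theorem \ref{converse}(i). Taking $Z=E$, we see that every connected $E_{n+2}$-algebra is realizable. Tensoring central approximations, we see that realizable algebras are closed under tensor products.

The cohomology of an $E_{n+1}$-algebra has a bracket of degree $-n$. The simplest obstruction to realizability concerns this bracket.

\begin{coroll}\label{bracket}
For $\A$ as in Theorem \ref{main}, the bracket of $\Ext^p_\A(e,e)$ with $\Ext^q_\A(e,e)$ vanishes for $p\le n-2$ and all $q$. For $n\ge2$ it need not vanish when $p=n-1$. So the range of bijectivity in Theorem \ref{main} cannot be enlarged.
\end{coroll}
\begin{proof}
The action $Z\otimes E\to E$ is a map of $E_{n+1}$-algebras, and $[z\otimes1,1\otimes y]=0$ in $H(Z\otimes E)$. So classes that come from $Z$ have zero brackets.

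For the second claim, take the free $E_{n+1}$-algebra on generators $x$ and $y$ of degrees $n-1$ and $2n$. Grade it by the number of occurrences of each generator, and pass to the quotient in which each occurs at most once. The cohomology of this quotient has the basis $1,x,y,xy,[x,y]$. Here $Z=\kk$ is a central approximation, so the quotient is realizable.
\end{proof}

The central approximation contains strictly more information than this vanishing.

\begin{prop}\label{hidden}
Let $n\ge3$. There are two connected $E_{n+1}$-algebras with isomorphic cohomology rings and zero brackets, of which exactly one is realizable.
\end{prop}
\begin{proof}
Fix $1\le p\le n-2$ and $q>4n$. Take the free $E_{n+1}$-algebra on generators $x,y_1,y_2$ of degrees $p,q,q$. Attach three cells that kill $[x,y_1]$, $[x,y_2]$ and $[y_1,y_2]$, and call the result $E'$. It is graded by the weights in $x,y_1,y_2$. Let $t\colon E'\to E$ be the quotient in which each weight is at most one.

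In each weight other than $(1,1,1)$, the cohomology of $E$ is spanned by the product of the corresponding generators. In weight $(1,1,1)$, the free algebra contributes the product, three products of a bracket with a generator, and two double brackets. The products of the three cells with the remaining generator kill the three classes of the second kind. The brackets of the three cells with the remaining generator map onto the two-dimensional space of double brackets. So one new class $\ell$ remains, of degree $p+2q-2n-1$. It expresses the Jacobi identity.

For reasons of weight and degree, all brackets on $H(E)$ vanish. The ring $H(E)$ with zero differential is a connected $E_\infty$-algebra, so it is realizable.

Suppose that $E$ is realizable as well. By Theorem \ref{main}, the class $x$ lifts to a central approximation. Let $B$ be the free $E_{n+1}$-algebra on $x$, and let $E''\subset E$ be the part of weight zero in $x$. The action then gives a map $\mu\colon B\otimes E''\to E$ that fixes $x,y_1,y_2$.

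The three brackets vanish in $B\otimes E''$, so there is a weight-preserving map $\lambda\colon E'\to B\otimes E''$ that fixes the generators. It kills $\ell$, because the cohomology of its target in weight $(1,1,1)$ lies in degree $p+2q$.

The maps $\mu\lambda$ and $t$ agree on the generators. An extension over the three cells is unique up to homotopy, since $H^{p+q-n-1}(E)=H^{2q-n-1}(E)=0$. Hence $\mu\lambda\simeq t$. This is a contradiction, because $t(\ell)\ne0$.
\end{proof}

\end{document}
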